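\documentclass[11pt,leqno]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\mc{\mathcal}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\MC{\mathcal{MC}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Legendrian skein relations in Hall algebras by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haiden constructed a homomorphism from the skein algebra of graded Legendrian links in $S\times\RR$ to the Hall algebra of the Fukaya category of the surface $S$.
We give a simpler proof of his theorem.
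Isotopy invariance and the crossing relations, in the interior and at the boundary, all follow by counting in two ways the Maurer--Cartan elements on the union of two nearby links.
We also correct a constant in one of the boundary relations.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Over a finite field, a graded Legendrian link in $S\times\RR$ supports finitely many rank one objects of the Fukaya category of $S$.
Haiden~\cite{haiden} showed that their weighted sum obeys the skein relations of the ruling polynomial~\cite{rutherford} and turns stacking of links into the Hall product.
We prove this with two elementary tools.
\begin{enumerate}[1)]
\item A count of the lifts of a Maurer--Cartan element along a surjection with acyclic kernel.
\item A description of the small polygons between two nearly parallel curves.
\end{enumerate}

\subsection{The two algebras}

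Fix a compact surface $S$ with Liouville form $\theta$ and line field $\eta$, a finite set $N\subset\partial S$, and the field $\KK=\FF_q$.

\subsubsection*{The skein algebra}

A \textbf{link} is a compact embedded graded Legendrian curve in $(S\times\RR,dz+\theta)$ with boundary in $N\times\RR$.
We view links in the projection to $S$ after \textbf{spreading} their ends: ends over the same point of $N$ are moved slightly apart along $\partial S$, the higher ones further in the positive direction.
Any crossings created in this way count as crossings of the link.
Each crossing $x$ has an integer degree $|x|$, recalled in Subsection~\ref{subsec_setup}.
Put
\[
\chi(d):=\begin{cases}(-1)^d & d\leq 0\\ 0 & d>0,\end{cases}
\qquad\qquad e(L):=\sum_{x\text{ crossing of }L}\chi(|x|).
\]

A transverse double point of an immersed Legendrian curve can be removed by raising either branch, which gives links $L_+$ and $L_-$.
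If the double point is interior, the new crossings have degrees $d$ and $1-d$ respectively, and we choose the names so that $d\geq 1$.
If it lies on $N\times\RR$, exactly one of the two links has a new crossing.
We call that link $L_+$ and the degree of the crossing $d$.
In either case, if $d=1$ there is a graded smoothing $L_s$ of the double point, unique up to isotopy.

Let $\mathrm{Skein}$ be the $\QQ$-vector space spanned by Legendrian isotopy classes of links, subject to
\begin{align}
L_+-q^{\chi(1-d)}L_-&=\delta_{d,1}(q-1)L_s &&\text{at an interior double point,}\tag{S1}\label{S1}\\
L\sqcup U&=(q-1)^{-1}L &&\text{for $U$ a small figure eight,}\tag{S2}\label{S2}\\
L&=0 &&\text{if $L$ has a small kink,}\tag{S3}\label{S3}\\
L_+-q^{-\chi(d)}L_-&=\delta_{d,1}L_s &&\text{at a double point on $N\times\RR$,}\tag{S1b}\label{S1b}\\
L\sqcup U&=(q-1)^{-1}L &&\text{for $U$ a small arc without crossings.}\tag{S2b}\label{S2b}
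\end{align}
Here $U$, or the kink, lies in a small ball which contains nothing else of the link.
In \eqref{S2b} this ball is centered on $N\times\RR$.
In terms of the strand labels $m,n$ of \cite{haiden} we have $d=n-m+1$, and the instances of \eqref{S1} with $m>n$ are multiples of those above with $L_\pm$ exchanged.
The product $L_1L_2$ is obtained by placing $L_2$ above $L_1$.

\subsubsection*{The Hall algebra}

Let $\mc F^\vee=\mc F^\vee(S,N,\theta,\eta,\KK)$ be the Fukaya category of \cite{haiden}.
Its objects are triples $(L,E,\delta)$ consisting of a link, a local system, and a Maurer--Cartan element $\delta\in\MC(L,E)$.
For a finite-dimensional graded vector space $V$ write $e(V):=\sum_i\chi(i)\dim V^i$.
The algebra $\mathrm{Hall}(\mc F^\vee)$ has the isomorphism classes of objects as a basis over $\QQ$, and
\begin{equation}\label{hall}
[A]\cdot[C]=q^{-e(\Ext^\bullet(C,A))}\sum_{f\in\Ext^1(C,A)}\bigl[\mathrm{Cone}(C[-1]\xrightarrow{f}A)\bigr].
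\end{equation}

\subsection{Main result}

For a generic link $L$ define
\begin{equation}\label{Phi}
\Phi(L):=(q-1)^{-|\pi_0(L)|}q^{-e(L)}\sum_E\sum_{\delta\in\MC(L,E)}[(L,E,\delta)],
\end{equation}
where $E$ runs over the isomorphism classes of rank one local systems on $L$.
We prove the following, which is Theorem~1.1 of \cite{haiden}.

\begin{theorem}\label{thm_main}
For all $S,N,\theta,\eta$ and $q$, formula \eqref{Phi} defines a homomorphism of $\QQ$-algebras
\[
\Phi:\mathrm{Skein}\longrightarrow\mathrm{Hall}(\mc F^\vee).
\]
\end{theorem}

One constant differs from the arXiv version of \cite{haiden}, where the right-hand side of \eqref{S1b} has an extra factor $q-1$.
For $q\neq2$ that factor is incompatible with \eqref{Phi}.
Subsection~\ref{subsec_norm} gives a counterexample, and shows that the factor can be kept if $\Phi$ and \eqref{S2b} are rescaled.

The idea of the proof is as follows.
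To compare two nearby links $X$ and $Y$, we consider the single link $X[1]\sqcup Y$ and those Maurer--Cartan elements on it which have prescribed coefficients at the crossings of very small height.
Each of them gives a zero object, and hence an isomorphism between an object on $X$ and an object on $Y$.
Restriction to $X$ and restriction to $Y$ both have fibers of constant size, and these sizes account for the weights $q^{-e}$.

\subsection{Earlier work}

The proof in \cite{haiden} rests on a bijection between Maurer--Cartan elements before and after smoothing.
There an isomorphism is first found to lowest order, by writing down an inverse, computing both composites, and checking closedness for nine ways in which the branches can link up.
It is then lifted to all orders by two approximation theorems for curved $A_\infty$-categories.
Our argument needs no inverse, no composites, no cases depending on how the branches link up, and no computation of signs.
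The only algebra is Lemma~\ref{lem_count}, and gauge equivalence and homotopy cardinality do not appear.
The same argument proves invariance under Legendrian isotopy, which is not treated separately in \cite{haiden}.

We take from \cite{haiden} the splitting of $\Phi(L_+)$ according to whether $\delta$ vanishes at the crossing, the local picture on the right of Figure~\ref{fig_double}, and the short arguments for \eqref{S2}, \eqref{S3} and the product.
Parallel copies and their thin polygons are standard in Legendrian contact homology~\cite{mishachev,bc,nrssz}.
In \cite{nrssz} they are used to describe isomorphisms between augmentations of one link, and Fukaya~\cite{fukaya} transports bounding cochains in a related way.
Lemma~\ref{lem_count} is a counting form of the obstruction argument behind the Goldman--Millson theorem~\cite{gm,mr}.

Normalized counts of augmentations go back to Ng--Sabloff~\cite{ns}.
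They are studied for tangles in \cite{flags,gh}, and skein relations for Legendrian surfaces are proved in \cite{rs}.
The effect of smoothing on the Chekanov--Eliashberg algebra is treated in \cite{ehk}, and its effect on Floer cohomology in higher dimensions in \cite{pw}.
We use none of these results.
From \cite{haiden} we assume only the definition of $\mc F^\vee$.

\subsection{Outline}

Section~\ref{sec_algebra} proves the counting lemma.
Section~\ref{sec_fukaya} recalls the Fukaya category and compares nearby links.
Theorem~\ref{thm_main} is deduced in Section~\ref{sec_skein}.

\section{Curved $A_\infty$-algebras}
\label{sec_algebra}

We fix notation and then count lifts of Maurer--Cartan elements.

\subsection{Definitions}

By a \textbf{curved $A_\infty$-algebra} we mean a finite-dimensional graded vector space $B$ over $\KK$ with maps $m_k:B^{\otimes k}\to B$ of degree $2-k$, $k\geq0$, which vanish for large $k$ and satisfy
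\begin{equation}\label{ainf}
\sum_{i,j}(-1)^{|a_1|+\dots+|a_i|-i}\,m_{n-j+1}(a_n,\dots,m_j(a_{i+j},\dots,a_{i+1}),a_i,\dots,a_1)=0.
\end{equation}
No unit is required.
For $\delta\in B^1$ put $R(\delta):=\sum_{k\geq0}m_k(\delta,\dots,\delta)$, and let $\MC(B)$ be the set of $\delta$ with $R(\delta)=0$.
Inserting a fixed $\delta\in B^1$ into the $m_k$ in all possible ways gives the \textbf{twisted} operations $m_k^\delta$, which again satisfy \eqref{ainf}.
Their curvature is $R(\delta)$, and their Maurer--Cartan elements are the $\beta$ with $\delta+\beta\in\MC(B)$.

If $(C,d)$ is a finite-dimensional complex, then the Euler characteristic of $\cdots\to C^{-1}\to C^0\to dC^0\to0$ gives
\begin{equation}\label{euler}
\dim dC^0=e(C)-e(H^\bullet(C)).
\end{equation}

\subsection{Counting lifts}

\begin{lemma}\label{lem_count}
Let $B$ be a curved $A_\infty$-algebra with graded subspaces $K=K_0\supset\dots\supset K_r=0$.
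Suppose that $m_1(K_i)\subset K_i$, and that for $k\geq2$ the map $m_k$ has values in $K_{i+1}$ whenever one argument lies in $K_i$.
If all the complexes $(K_i/K_{i+1},m_1)$ are acyclic, then every fiber of
\[
\MC(B)\longrightarrow\MC(B/K)
\]
has exactly $q^{e(K)}$ elements.
\end{lemma}

\begin{proof}
The map factors through the sets $\MC(B/K_i)$ and $e$ is additive, so we may assume $r=1$.
Lift a given element of $\MC(B/K)$ to some $\beta\in B^1$.
Then $R(\beta)\in K^2$, and the sum of the relations \eqref{ainf} with all arguments equal to $\beta$ reduces to $m_1R(\beta)=0$.
For $\kappa\in K^1$ we have $R(\beta+\kappa)=R(\beta)+m_1\kappa$.
Since $K$ is acyclic, the $\kappa$ for which this vanishes form a coset of $m_1K^0$.
That space has dimension $e(K)$ by \eqref{euler}.
\end{proof}

\section{Curves in the Fukaya category}
\label{sec_fukaya}

After recalling the definition of $\mc F^\vee$, we state the comparison result, Proposition~\ref{prop_compare}.
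Its proof occupies the rest of the section.

\subsection{Setup and conventions}
\label{subsec_setup}

Spreading is the perturbation of the ends which the definition of morphisms in $\mc F^\vee$ prescribes.
To make room for it, we thicken each point of $N$ to a short open interval in $\partial S$ and allow curves to end anywhere over these intervals.
The category defined by the same rules contains $\mc F^\vee$ as a full subcategory, so identities between isomorphism classes can be checked there.
A \textbf{diagram} is such a curve, compact, embedded, graded and Legendrian, whose projection is transverse to $\partial S$ and has no multiple points other than transverse double points in the interior.

Each crossing $x$ is directed from the upper branch, its source, to the lower branch, its target.
The \textbf{height} $h(x)$ is the value of $z$ at the source minus its value at the target.
The grading lifts the angle of the tangent line, in units of $\pi$, to a real number $\phi$, and $|x|=\lceil\phi_{\mathrm{target}}-\phi_{\mathrm{source}}\rceil$.

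A \textbf{polygon} is an immersed disk in $S$ with boundary on the diagram and convex corners at crossings, of which exactly one is an output.
Here a corner is an \textbf{input} if the counterclockwise boundary passes from source to target, and an \textbf{output} otherwise.
For a polygon $D$ with inputs $x_1,\dots,x_k$ and output $y$, Stokes' theorem gives
\begin{equation}\label{stokes}
h(y)=h(x_1)+\dots+h(x_k)+\mathrm{area}(D).
\end{equation}
The number of sheets of $D$ is constant on each region of the complement of the diagram, and is zero next to $\partial S$.
In particular, an embedded polygon is the only polygon with its boundary.

We use the following parts of the definition of the Fukaya category \cite[Subsections 3.1 and 3.2]{haiden}.
For background see \cite{chekanov,seidel}, and for a detailed construction with immersed curves see \cite{mamaev}.
All local systems will have rank one.
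\begin{enumerate}[(F1)]
\item
The space $A(L,E)=\Hom((L,E),(L,E))_{>0}$ has one summand $\Hom_\KK(E_{\mathrm{source}},E_{\mathrm{target}})$ in degree $|x|$ for each crossing $x$.
It is a curved $A_\infty$-algebra, in which a polygon with $k$ inputs contributes to $m_k$ by parallel transport along its sides, times a sign.
By definition $\MC(L,E)=\MC(A(L,E))$.
\item
To compute morphisms from an object on $T$ to an object on $L$, choose any Hamiltonian isotopy which preserves the marked intervals and carries $T$ to a curve $\varphi T$ in general position with $L$, with ends beyond those of $L$ in each interval.
The complex is spanned by the intersection points of the two projections, directed from $\varphi T$ to $L$, so that their heights can have either sign.
The differential counts polygons with one such input, the two Maurer--Cartan elements being inserted at all other inputs.
Equation \eqref{stokes} holds for these polygons too.
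\item
Shifts are given by changing the grading, and twisted complexes by taking unions.
Thus, if $L=X\sqcup Y$ and $\delta\in\MC(L,E)$ vanishes at all crossings from $Y$ to $X$, then $(L,E,\delta)$ is an extension of its restriction to $X$ by its restriction to $Y$.
If $X$ is stacked above $Y$, the extension class is the part of $\delta$ going from $X$ to $Y$.
\end{enumerate}

It is convenient to sum over local systems using base points.
Choose $n$ points on $L$, at least one on each component.
A local system trivialized at these points is given by a tuple $t=(t_j)$ of elements of $\KK^\times$, one for each arc between consecutive base points.
We call it $E_t$.
The group $(\KK^\times)^n$ changes the trivializations, with stabilizers $(\KK^\times)^{\pi_0(L)}$.
So in \eqref{Phi} we may substitute
\begin{equation}\label{basepoints}
(q-1)^{-|\pi_0(L)|}\sum_E\;=\;(q-1)^{-n}\sum_t.
\end{equation}

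\subsection{Nearby diagrams}

Let $\Lambda$ be a graded Legendrian curve which is a diagram except for one of the following degenerations.
\begin{enumerate}[a)]
\item It is embedded, but its projection may have simple tangencies and triple points in the interior.
\item It has one transverse double point $o\in S\times\RR$, which is interior or is a common position of two ends.
\end{enumerate}
Let $X$ be a diagram close to $\Lambda$ in the $C^\infty$ topology.
The heights of its crossings are bounded away from zero, with the exception of at most one crossing $p$ near $o$.
Define $\Phi^0(X)$ and $\Phi^\times(X)$ by \eqref{Phi}, but omitting the contribution of $p$ to $e(X)$ and summing only over those $\delta$ with $\delta_p=0$ and $\delta_p\neq0$ respectively.
If there is no crossing $p$, then $\Phi^0(X)=\Phi(X)$.
Otherwise
\begin{equation}\label{split}
\Phi(X)=q^{-\chi(|p|)}\Phi^0(X)+\Phi^\times(X),
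\end{equation}
and $\Phi^\times(X)=0$ unless $|p|=1$.

\begin{prop}\label{prop_compare}
The following hold for all diagrams $X$ sufficiently close to $\Lambda$.
\begin{enumerate}[1)]
\item $\Phi^0(X)$ does not depend on $X$.
\item Suppose $X$ has a crossing $p$ of degree $1$ near $o$.
If $o$ is on the boundary, suppose also that the higher of its two ends lies beyond the lower one, as for a spread link.
Then there is a diagram $Y$ of the graded smoothing of $o$ with
\[
\Phi^\times(X)=\begin{cases}(q-1)\Phi(Y)&\text{if $o$ is interior,}\\ \Phi(Y)&\text{if $o$ is on the boundary.}\end{cases}
\]
\end{enumerate}
\end{prop}

We prove the two statements together, and refer to them as Case 1 and Case 2.

\subsection{Doubling}

Choose $\varphi$ as in (F2) so that the ends of $\varphi\Lambda$ lie beyond those of $\Lambda$, and the two projections meet transversely and away from the multiple points of either.
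A \textbf{chord} is either a pair of points of $\Lambda$ at different heights over one point of $S$, directed downwards, or an intersection point directed from $\varphi\Lambda$ to $\Lambda$.
Each chord has a height, and has two \textbf{feet} on $\Lambda$, where we identify $\varphi\Lambda$ with $\Lambda$.

\subsubsection*{Subdividing $\Lambda$}

We make $\Lambda$ into a graph.
In Case 2 the point $o$ is a vertex.
In Case 1, if there is a double point, we keep its two preimages apart and count them among the feet.
The other vertices, called ordinary, are interior points which are not feet, at least one on each component.
The pieces leading to an end which is not a vertex are \textbf{tails}, and the remaining pieces are edges.

Take enough vertices that no edge is a loop, each edge contains at most one foot, and no tail has a foot in its interior.
Then each edge projects injectively to $S$.
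On each edge choose a midpoint which is not a foot.

\subsubsection*{The second curve}

We draw a curve $Y$ at a distance of order $\eps$ from $\Lambda$, following one rule: \emph{on leaving any vertex along $\Lambda$, one sees $Y$ on the right}.
See Figure~\ref{fig_double}.
All local coordinates $(u,v)$ below are positively oriented.
\begin{itemize}
\item
At an ordinary vertex, $\Lambda$ is $\{v=0\}$ and $Y$ is $\{v=-\eps u\}$.
\item
At an interior vertex $o$, let the branch which is the upper one in $X$ be the $u$-axis, and the other branch the $v$-axis.
One branch of $Y$ arrives from the right along $v=-\eps$, crosses the $v$-axis, turns left, and leaves downwards along $u=-\eps$.
The second branch is its image under a half turn.
\item
At a vertex $o$ on the boundary, keep the half $\{v\leq u\}$ of this picture, which contains only the first branch of $Y$.
The hypothesis on the order of the ends says that the upper branch of $X$ is again the $u$-axis.
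\item
Along edges and tails, $Y$ is a $C^2$-small push-off of $\Lambda$.
By the rule it changes sides along each edge.
It does so once, transversely, at the midpoint.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\fill[gray!25] plot[domain=0:4,samples=60] (\x,{-.45*sin(90*\x)}) -- cycle;
\draw[thick] (-.7,0) -- (4.7,0) node[right] {$X$};
\draw[thick,red] plot[domain=-.7:4.7,samples=80] (\x,{-.45*sin(90*\x)});
\node[red,right] at (4.7,-.45) {$Y$};
\fill (0,0) circle (.07);
\fill (4,0) circle (.07);
\draw[fill=white] (2,0) circle (.07);
\begin{scope}[xshift=9.3cm]
\fill[gray!25] (-2,0) rectangle (0,.4);
\fill[gray!25] (2,0) rectangle (0,-.4);
\fill[gray!25] (0,.4) arc (-90:0:.4) -- (.4,2) -- (0,2) -- cycle;
\fill[gray!25] (0,-.4) arc (90:180:.4) -- (-.4,-2) -- (0,-2) -- cycle;
\draw[thick] (-2,0) -- (2,0) node[right] {$X$};
\draw[thick] (0,-2) -- (0,2);
\draw[thick,red] (-2,.4) -- (0,.4) arc (-90:0:.4) -- (.4,2);
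\draw[thick,red] (2,-.4) -- (0,-.4) arc (90:180:.4) -- (-.4,-2);
\node[red,right] at (2,-.45) {$Y$};
\fill (0,0) circle (.07);
\fill (0,.4) circle (.07);
\fill (0,-.4) circle (.07);
\node at (.3,.22) {$p$};
\end{scope}
\end{tikzpicture}
\caption{The two curves along an edge (left) and at the vertex $o$ (right, with the horizontal branch of $X$ on top). Lenses are shaded, joints are black dots, and the tip is a white dot.}
\label{fig_double}
\end{figure}

The curve $Y$ inherits a grading from $\Lambda$.
At $o$ this holds because $|p|=1$ means that the counterclockwise quarter turn takes the grading of the $u$-axis to that of the $v$-axis.

Between $\Lambda$ and $Y$ there are two strips along each edge, on opposite sides of it.
Widening one or the other changes $\int\theta$ along $Y$ in either direction.
So we can arrange, edge by edge, that $Y$ lifts to a Legendrian curve at a distance of order $\eps$ from $\Lambda$.
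Lower this lift slightly, so that it passes under $\Lambda$ near all vertices and midpoints, and perturb it to a diagram in general position with $\Lambda$.
In Case 1, $Y$ is a diagram close to $\Lambda$ which was chosen without reference to $X$.
In Case 2 it is a diagram of the smoothing.

\subsubsection*{The union}

Let $X$ be so close to $\Lambda$, compared with $\eps$, that it meets $Y$ in the same pattern, and put
\[
Z:=X[1]\sqcup Y.
\]
We go on writing $X$ for the first part of $Z$.
A crossing has type $XY$ if its source is on $X$ and its target on $Y$, and similarly for $XX$, $YX$, $YY$.
The same notation applies to crossings from $\varphi Z$ to $Z$.

A crossing is \textbf{long} if it arises from a chord, and its \textbf{level} is then the height of that chord.
The other crossings of $Z$ are \textbf{short}.
They are of three kinds.
\begin{enumerate}[1)]
\item The \textbf{joints} are the crossings of type $XY$ at the vertices, together with $p$ in Case 2. They have degree $1$ in $Z$.
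\item The \textbf{tips} are the crossings at the midpoints. They have type $XY$ and degree $2$.
\item In Case 1 there may be further crossings near $o$.
\end{enumerate}
Along each half-edge, $X$ and $Y$ bound an embedded polygon whose output is a tip and whose inputs are joints.
We call it a \textbf{lens}.
It is a bigon, except along the $u$-axis at $o$, where it is a triangle with a corner at $p$.
We use the same words for $\varphi Z$.

At each joint or tip, two opposite quadrants are \textbf{narrow}: they are corners of lenses or lie between tails.
(In the boundary version of Case 2, the two pieces of $X$ between $p$ and $\partial S$ count as tails.)
The other two quadrants are \textbf{wide}: they open into sectors of the complement of $\Lambda\cup\varphi\Lambda$ in $S$.
Hence there is an $a>0$, independent of $\eps$ and $X$, such that every wide quadrant lies in a region of the complement of $Z\cup\varphi Z$ of area at least $a$.
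A polygon is \textbf{thin} if its area is less than $a$.

Decrease $a$ so that it is also less than the height of each chord from $\Lambda$ to itself, and less than each non-zero difference in absolute value between heights of chords.
Then take $\eps$ so small that short crossings have height less than $a/4$, and long ones have height within $a/4$ of their level.
By \eqref{stokes} we have:
\begin{enumerate}[(H1)]
\item A polygon on $Z$ with short output is thin, and all its inputs are short.
\item Let $x$ be a long input of a polygon on $Z$, or the input from $\varphi Z$ to $Z$ of a polygon as in (F2).
Then the output is long, and its level is at least that of $x$.
If the levels are equal, then the polygon is thin and its other inputs are short.
\end{enumerate}

\subsection{Thin polygons}

\begin{lemma}\label{lem_thin}
Let $D$ be a thin polygon with output $y$.
\begin{enumerate}[1)]
\item If all inputs of $D$ are joints, then $D$ is a lens.
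\item If $y$ and one input $x$ are long, and all other inputs are joints, then $x$ and $y$ arise from the same chord, and they determine $\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the curves at all joints and tips, and reconnect them at each joint around its two narrow quadrants.
We get a collection of arcs, each of which is the boundary of a lens with the tip removed, or a pair of tails.
Each arc projects injectively to $S$ and passes by at most one foot.

A thin polygon covers no wide quadrant.
So $\partial D$ cannot go straight through a joint or tip, and must turn there around a narrow quadrant.
At a joint such a corner is an input, so $y$ is not a joint.
It follows that between consecutive corners which are not joints, $\partial D$ runs along a single one of the arcs.

In 1) this path is closed, so it is the whole boundary of a lens, and $D$ is that lens.
In 2) there are two such paths, one connecting the sources of $x$ and $y$ and one connecting their targets.
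Hence the chords of $x$ and $y$ have the same feet.
Both paths are determined, because an immersed path in an arc is determined by its endpoints.
\end{proof}

We now choose local systems and the short coefficients of our Maurer--Cartan elements.
Put base points on $X$ at the ordinary vertices and, in Case 2, at both points over $p$.
Put base points on $Y$ at its joints.
Their numbers satisfy
\begin{equation}\label{nXnY}
n_X=n_Y+1\ \text{ in Case 2 with $o$ on the boundary},\qquad n_X=n_Y\ \text{ otherwise}.
\end{equation}
On both curves the arcs between base points correspond to the edges of $\Lambda$.
So trivialized local systems $E_t$ on $X$ and $E_{t'}$ on $Y$ are both indexed by $(\KK^\times)^{\{\text{edges}\}}$.

Let $g=0$ in Case 1, and fix any $g\in\KK^\times$ in Case 2.
Using the trivializations near the vertices, define an element of degree $1$ in $A(Z,E_t\sqcup E_{t'})$ by
\[
\delta_0:=g\,p+\sum(\text{joints of type }XY).
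\]
By (H1) and Lemma~\ref{lem_thin}, only lenses contribute to the short components of $R(\delta_0)$.
The two lenses along an edge $j$ from $w$ to $w'$ cancel if and only if
\begin{equation}\label{tip}
t'_j\,c=\pm\,c'\,t_j.
\end{equation}
Here $c$ and $c'$ are the products of the coefficients of $\delta_0$ at the inputs of the lenses at $w$ and $w'$, so they are non-zero.
For fixed $g$ the equations \eqref{tip} therefore define a bijection $t\mapsto t'$.
From now on $t$ and $t'$ are related in this way, so that \emph{$R(\delta_0)$ has only long components}.

By (H2), the map $m_1^{\delta_0}$ on long crossings preserves the filtration by level, and induces a differential $\partial$ on the associated graded space.
The same is true for the crossings from $\varphi Z$ to $Z$.
This differential counts the polygons in the second part of Lemma~\ref{lem_thin}.
Hence it preserves the span
\[
V=V^{XX}\oplus V^{XY}\oplus V^{YX}\oplus V^{YY}
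\]
of the crossings which arise from any one chord.

\begin{lemma}\label{lem_acyclic}
For every chord, the complex $(V,\partial)$ and its subcomplexes $V^{XX}\oplus V^{XY}$ and $V^{YY}\oplus V^{XY}$ are acyclic.
\end{lemma}

\begin{proof}
No joint leads from $Y$ to $X$.
So $\partial$ can change the type only in the direction of the arrows
\[
V^{YX}\to V^{XX}\to V^{XY},\qquad V^{YX}\to V^{YY}\to V^{XY}.
\]

Suppose the two branches at the chord are transverse.
Then two lenses cross each other, and each of the four summands is one-dimensional.
A side of either lens cuts the other lens in two.
The piece not containing the tip is an embedded thin polygon, and the four such pieces contribute to the four arrows.
By Lemma~\ref{lem_thin} nothing else contributes to them, so all four arrows are isomorphisms.
Thus both subcomplexes are acyclic, and so is the quotient $V^{YX}\oplus V^{YY}$ of $V$ by the first one.

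Suppose the branches are simply tangent.
Then each summand is zero, or is spanned by the two corners of a small bigon.
By Lemma~\ref{lem_thin} this bigon is the only contribution to the part of $\partial$ which preserves the summand.
So all three complexes have filtrations with acyclic quotients.
\end{proof}

\subsection{Counting in two ways}

\begin{proof}[Proof of Proposition~\ref{prop_compare}]
Fix $g$ and $t$.
Let $B\subset A(Z,E_t\sqcup E_{t'})$ be spanned by the long crossings of types $XX$, $XY$ and $YY$.
A polygon with output of type $YX$ has an input of that type.
Together with (H2) and \eqref{tip}, this shows that $B$ is a curved $A_\infty$-algebra under the operations $m_k^{\delta_0}$.

The subspaces $B^{YY}\oplus B^{XY}$ and $B^{XX}\oplus B^{XY}$ are ideals.
Call the respective quotients $B_X$ and $B_Y$, and write $\beta\mapsto\beta_X,\beta_Y$ for the projections.
Then $B_X$ is the span of the long crossings in $A(X,E_t)$, twisted by $gp$, and $B_Y$ is the span of the long crossings in $A(Y,E_{t'})$.
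No polygon on $X$ or $Y$ alone has a short output, since by \eqref{stokes} it would be thin and have no inputs, contrary to Lemma~\ref{lem_thin}.
So adding $gp$ identifies $\MC(B_X)$ with $\{\delta\in\MC(X,E_t)\mid\delta_p=g\}$.
Likewise $\MC(B_Y)$ consists of the elements of $\MC(Y,E_{t'})$ which vanish at the short crossing of $Y$, if there is one.

Let $\beta\in\MC(B)$.
Then $\delta_0+\beta$ is a Maurer--Cartan element on $Z$.
Compute the endomorphisms of the resulting object by (F2), and filter them by level.
By (H2), $\beta$ does not contribute to the associated graded complex, which is therefore a direct sum of complexes $(V,\partial)$.
These are acyclic by Lemma~\ref{lem_acyclic}, so the object is zero.
By (F3) it is an extension of $(X,E_t,gp+\beta_X)[1]$ by $(Y,E_{t'},\beta_Y)$.
Hence
\begin{equation}\label{iso}
(X,E_t,gp+\beta_X)\cong(Y,E_{t'},\beta_Y).
\end{equation}

Both ideals, filtered by level, satisfy the hypotheses of Lemma~\ref{lem_count}, again by (H2) and Lemma~\ref{lem_acyclic}.
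So all fibers of $\MC(B)\to\MC(B_X)$ have $q^{e(B)-e(B_X)}$ elements, and similarly for $Y$.
Sum \eqref{iso} over $\beta\in\MC(B)$ and divide by $q^{e(B)}$ to obtain
\[
q^{-e(B_X)}\sum_{\substack{\delta\in\MC(X,E_t)\\ \delta_p=g}}[(X,E_t,\delta)]
\;=\;q^{-e(B_Y)}\sum_{\gamma\in\MC(B_Y)}[(Y,E_{t'},\gamma)].
\]

Now sum over $t$, and use \eqref{basepoints} and \eqref{nXnY}.
In Case 1 we get $\Phi^0(X)=\Phi^0(Y)$, and $Y$ does not depend on $X$.
In Case 2 we also sum over the $q-1$ values of $g$, and get
\[
\Phi^\times(X)=(q-1)^{1+n_Y-n_X}\Phi(Y).\qedhere
\]
\end{proof}

\section{The homomorphism}
\label{sec_skein}

The first three subsections prove Theorem~\ref{thm_main}.
The last one concerns the constant in \eqref{S1b}.

\subsection{Isotopy invariance}

An isotopy of links gives an isotopy of the spread links, with distinct ends throughout.
After a generic perturbation it is a path $\Lambda_s$, $s\in[0,1]$, of diagrams, except at finitely many times when the projection has a simple tangency or a triple point.
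These are the usual Reidemeister moves for the Lagrangian projection, cf.~\cite{chekanov}.
By the first part of Proposition~\ref{prop_compare}, $\Phi=\Phi^0$ is constant on the diagrams near each $\Lambda_s$.
By compactness $\Phi(\Lambda_0)=\Phi(\Lambda_1)$.

\subsection{Skein relations}

We may now choose convenient representatives of the links in each relation.
In particular, nothing is lost by reading the relations in the projection to $S$, as we have done, rather than in arbitrary Darboux balls: by the contact disk theorem \cite[Section 2.6]{geiges}, any two positively cooriented Darboux balls in a connected contact manifold are contact isotopic.

\medskip\noindent\fbox{\eqref{S1}.}
Take $L_\pm$ close to a curve $\Lambda$ which is a diagram apart from the double point.
By Proposition~\ref{prop_compare}, $\Phi^0(L_+)$ and $\Phi^0(L_-)$ have a common value $\Psi$.
Since $d\geq1$, the same proposition and \eqref{split} give
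\[
\Phi(L_+)=\Psi+\delta_{d,1}(q-1)\Phi(L_s),\qquad\Phi(L_-)=q^{-\chi(1-d)}\Psi.
\]
Eliminating $\Psi$ gives the relation.

\medskip\noindent\fbox{\eqref{S1b}.}
This time $L_-$ has no crossing near the double point, and in the same way
\[
\Phi(L_+)=q^{-\chi(d)}\Psi+\delta_{d,1}\Phi(L_s),\qquad\Phi(L_-)=\Psi.
\]

\medskip\noindent\fbox{\eqref{S2} and \eqref{S2b}.}
Shrink $U$ and move it until its projection misses that of $L$.
For the arc this is possible because its ends are adjacent after spreading.
A Maurer--Cartan element on $L\sqcup U$ is then a pair of such elements on $L$ and on $U$.

The figure eight has a single crossing, of degree $2$, and by \eqref{stokes} its only polygons are the two lobes.
They cancel for exactly one value of the monodromy.
The arc has one local system and no crossings.
So in both cases $e(U)=0$ and there is exactly one pair $(E,\delta)$ on $U$.
The corresponding object is zero by (F2), since $U$ can be displaced from itself.
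By (F3), adjoining it does not change the isomorphism class of an object on $L$.
The extra component contributes the factor $(q-1)^{-1}$.

\medskip\noindent\fbox{\eqref{S3}.}
Shrink the kink until it encloses a region whose area is less than that of every other region.
By \eqref{stokes} this area is the height of the crossing $y$ of the kink, and the region is the only polygon with output $y$.
The $y$-component of $R(\delta)$ is therefore non-zero for all $E$ and $\delta$, and the sum \eqref{Phi} is empty.

\subsection{Products}

Let $L_2$ be stacked above $L_1$ in general position, and fix local systems $E_1,E_2$.
All crossings between the two links lead from $L_2$ to $L_1$, and the ends of $L_2$ lie beyond those of $L_1$.
So these crossings span the space $C$ of morphisms in (F2).

A Maurer--Cartan element on $L_1L_2$ consists of elements $\delta_i\in\MC(L_i,E_i)$, which define objects $M_i$, and a cocycle $f$ of degree $1$ in $C=\Hom(M_2,M_1)$.
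By (F3) its object is the cone of $f:M_2[-1]\to M_1$, whose isomorphism class depends only on the cohomology class of $f$.
By \eqref{euler} and \eqref{hall},
\[
q^{-e(C)}\sum_{f\in C^1\text{ closed}}[\mathrm{Cone}(f)]
=q^{-e(H^\bullet(C))}\sum_{f\in H^1(C)}[\mathrm{Cone}(f)]=[M_1]\cdot[M_2].
\]
We have $e(L_1L_2)=e(L_1)+e(L_2)+e(C)$, and numbers of components add.
Summing over $E_i$ and $\delta_i$ thus gives $\Phi(L_1L_2)=\Phi(L_1)\Phi(L_2)$.
Finally, $\Phi(\emptyset)=[0]$ is the unit.
This proves Theorem~\ref{thm_main}.\qed

\subsection{Normalization at the boundary}
\label{subsec_norm}

Let $S$ be a disk with three marked points.
Take two straight arcs with one marked point in common, graded so that $d=1$ there.
Then $L_+$ consists of two arcs with one crossing and no polygons, $L_-$ consists of two disjoint arcs, and $L_s$ is a single arc.
By \eqref{Phi} the sums of the coefficients of $\Phi(L_+)$, $\Phi(L_-)$ and $\Phi(L_s)$ are
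\[
\frac{q}{(q-1)^2},\qquad\frac{1}{(q-1)^2},\qquad\frac{1}{q-1}.
\]
Hence $\Phi(L_+)-\Phi(L_-)=c\,\Phi(L_s)$ forces $c=1$, and fails for $c=q-1$ unless $q=2$.

Other constants are obtained by rescaling.
For $c\in\QQ^\times$, multiply the right-hand sides of both \eqref{S1b} and \eqref{S2b} by $c$.
By Theorem~\ref{thm_main}, the map $L\mapsto c^{|\partial L|/2}\Phi(L)$ is a homomorphism from the resulting skein algebra to $\mathrm{Hall}(\mc F^\vee)$.
The choice $c=q-1$ gives \eqref{S1b} as printed in \cite{haiden}, with the constant $1$ in \eqref{S2b}.

\end{document}
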